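\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newcommand{\Shift}{\operatorname{Shift}}
\newcommand{\dlog}{\operatorname{dlog}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Halving a Symbol in Milnor $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field that has characteristic $2$ or contains $\mu_{2^{m+1}}$.
A theorem of Chapman says that a class in $K_nF/2^mK_nF$ which becomes a symbol in $K_nF/2^{m+1}K_nF$ is a sum of at most $2^{n-1}$ symbols.
We give a short proof by iterating one two-term identity in $K_2F$.
The computation takes place in the integral Milnor ring of an arbitrary field.
We then show that the bound is attained for all $n\geq 2$ and $m\geq 1$, both in characteristic $2$ and in characteristic $0$.
\end{abstract}

\maketitle

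\section{Introduction}

A symbol algebra of degree $2^{m+1}$ may have exponent dividing $2^m$, and one can then ask how many symbol algebras of degree $2^m$ are needed to express its Brauer class.
Tignol \cite{Tignol} showed that two suffice.
Chapman \cite[Theorem 3.1]{Chapman} extended this from $K_2$ to $K_n$, with the bound $2^{n-1}$.
Norm conditions were later used to obtain the bound $p^{n-1}$ for every prime $p$, by Matzri \cite{Matzri24} over $p$-special fields of characteristic $0$, and by Chapman, Krashen and McKinnie \cite{CKM} in Kato--Milne cohomology.

The proof in \cite{Chapman} expands the last slot along a full flag of Pfister forms, modifies the intermediate slots, and telescopes the symbol into $n-1$ pieces.
It then needs the theorem in all lower degrees, a relation for sums of several slots, and a separate computation in degree $2$.
In Section \ref{upper} we replace these steps by one identity, which involves only the last two slots.
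Each application lowers the degree by one and at most doubles the number of terms, until we reach $\{t^2\}=2\{t\}$.
Section \ref{lower} is a supplement and is not needed for this proof.
It shows that $2^{n-1}$ cannot be lowered, which to our knowledge is new for general $n$.

The identity comes from a standard relation, recorded in \cite[Proposition 8.1]{Matzri16}.
Its special case where the elements $x,y$ below are squares is the degree $2$ computation of \cite{Chapman} and \cite[Lemma 4.1]{BCL}.
Our point is that it also provides the whole induction step.
Splitting a Pfister form into its two halves is a classical device (see \cite{EL}), and starting from a norm condition is an idea of the works cited above.
We know \cite{Matzri24}, which also treats $p=2$, only through its abstract and the account in \cite{CKM}.
We therefore claim no priority over it for the induction in characteristic different from $2$.

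\section{Preliminaries}

The Milnor ring $K_*F$ of a field $F$ is generated by elements $\{a\}$ of degree $1$, for $a\in F^\times$, subject to $\{ab\}=\{a\}+\{b\}$ and $\{a\}\{1-a\}=0$ for $a\neq 1$.
A symbol is a product $\{a_1,\dots,a_n\}=\{a_1\}\cdots\{a_n\}$.
Its negative is again a symbol.
The symbol length of a class is the least number of symbols that add up to it.
One has $\{a,-a\}=0$ and $\{a,b\}=-\{b,a\}$ by \cite[\S 1]{Milnor}, so expanding $\{\frac{a}{a+b},\frac{b}{a+b}\}=0$ gives
\begin{equation}\label{sum}
\{a,b\}=\{a+b,-b/a\}\qquad\text{whenever } a+b\neq 0.
\end{equation}

Given $\alpha_1,\alpha_2,\ldots\in F^\times$, define forms $\varphi_r$ in $2^r$ variables by
\[
\varphi_0(t)=t^2,\qquad \varphi_r(u,w)=\varphi_{r-1}(u)-\alpha_r\varphi_{r-1}(w).
\]
Thus $\varphi_r(v)$ is the value at $(v,v)$ of the bilinear Pfister form $\langle\!\langle\alpha_1,\dots,\alpha_r\rangle\!\rangle$.
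We use two classical facts, both also used in \cite{Chapman}.
They hold in every characteristic; see \cite[\S 6]{EKM}.
\begin{itemize}
\item[(P1)] The nonzero values of $\varphi_r$ form a subgroup of $F^\times$ (Pfister).
\item[(P2)] If $\{\alpha_1,\dots,\alpha_n\}\in 2K_nF$, then $\varphi_n$ is isotropic (Elman--Lam \cite{EL}).
\end{itemize}
The second follows from the Arason--Pfister Hauptsatz and does not require the Milnor conjecture.

Multiplication by $2$ induces a map
\[
\Shift\colon K_nF/2^mK_nF\longrightarrow K_nF/2^{m+1}K_nF.
\]
It is injective if $\operatorname{char}(F)=2$ or $F$ contains a primitive $2^{m+1}$th root of unity, and it is the embedding that appears in the statement of Chapman's theorem.
We recall the reason.
In the first case $K_nF$ has no $2$-torsion \cite{Izhboldin}.
In the second, $K_iF/2^jK_iF\cong H^i(F,\mathbb Z/2^j)$ for $j\leq m+1$ by \cite{Voevodsky}.
The long exact cohomology sequence then identifies the kernel of $\Shift$ with the cokernel of the surjection $K_{n-1}F/2^{m+1}K_{n-1}F\to K_{n-1}F/2K_{n-1}F$.

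\section{Symbol Length in $K_nF/2^mK_nF$}\label{upper}

\begin{thm}\label{value}
Let $F$ be any field, $r\geq 0$, and $\beta$ a nonzero value of $\varphi_r$.
Then $\{\alpha_1,\dots,\alpha_r,\beta\}=2\tau$ in $K_{r+1}F$, where $\tau$ is a sum of at most $2^r$ symbols.
\end{thm}

\begin{proof}
For $r=0$ this is $\{t^2\}=2\{t\}$.
For $r\geq 1$, write $\beta=x-\alpha_ry$, where $x$ and $y$ are values of $\varphi_{r-1}$.
If $xy\neq 0$, then \eqref{sum} applied to $\alpha_ry+\beta=x$ gives
\begin{equation}\label{step}
\{\alpha_r,\beta\}=\{x,-\beta/(\alpha_ry)\}-\{y,\beta\}.
\end{equation}
Otherwise $\{\alpha_r,\beta\}$ is $-\{x,\alpha_r\}$ (if $y=0$) or $-\{y,\alpha_r\}$ (if $x=0$).
Multiply on the left by $\{\alpha_1,\dots,\alpha_{r-1}\}$.
This gives at most two terms, each the product of $\{\alpha_1,\dots,\alpha_{r-1},x\}$ or $\{\alpha_1,\dots,\alpha_{r-1},y\}$ with an element of $K_1F$.
By induction, each term is twice a sum of at most $2^{r-1}$ symbols.
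\end{proof}

Chapman's bound follows at once.

\begin{thm}\label{main}
Let $m\geq 0$ and $n\geq 2$, and let $F$ be a field that has characteristic $2$ or contains a primitive $2^{m+1}$th root of unity.
If $\omega\in K_nF/2^mK_nF$ and $\Shift(\omega)$ is the class of a symbol, then $\omega$ has symbol length at most $2^{n-1}$.
\end{thm}

\begin{proof}
The symbol $\{\alpha_1,\dots,\alpha_n\}$ representing $\Shift(\omega)$ lies in $2K_nF$.
By (P2), there is an $r$ with $0\leq r<n$ such that $\varphi_r$ is anisotropic and $\varphi_{r+1}$ is isotropic.
Then $\alpha_{r+1}$ is a quotient of two nonzero values of $\varphi_r$, so it is a value of $\varphi_r$ by (P1).
Apply Theorem \ref{value} with $\beta=\alpha_{r+1}$ and append the remaining slots.
We get $\{\alpha_1,\dots,\alpha_n\}=2\tau$, where $\tau$ is a sum of at most $2^r\leq 2^{n-1}$ symbols.
Since $\Shift$ is injective, $\omega$ is the class of $\tau$.
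\end{proof}

The hypothesis on $F$ was used only in the last sentence.
Hence, over every field, a symbol in $2K_nF$ is twice a sum of at most $2^{n-1}$ symbols.

\section{Symbol Length of the Generic Class}\label{lower}

We now show that the expression just constructed is in general as short as possible.
Fix $n\geq 2$, and put $r=n-1$ and $N=2^r$.
Let $k$ be an algebraically closed field, and let $F$ be the rational function field over $k$ in the $r+N$ variables $\alpha_1,\dots,\alpha_r$ and $t_I$, for $I\subseteq\{1,\dots,r\}$.
Write $\alpha_I=\prod_{i\in I}\alpha_i$.
The proof of Theorem \ref{value}, applied to the generic value $\beta=\sum_I(-1)^{|I|}\alpha_It_I^2$ of $\varphi_r$, uses \eqref{step} at every stage.
It produces a specific $\tau\in K_nF$ with $2\tau=\{\alpha_1,\dots,\alpha_r,\beta\}$.

\begin{thm}
If $k$ has characteristic $2$ or $0$, then for every $m\geq 1$ the class of $\tau$ in $K_nF/2^mK_nF$ has symbol length exactly $2^{n-1}$.
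\end{thm}

\begin{proof}
Suppose that $\tau$ is congruent modulo $2K_nF$ to a sum of fewer than $N$ symbols.
We derive a contradiction, assuming in Steps 1--3 that $\operatorname{char}(k)=2$.
The space $\Omega^1_F$ then has dimension $r+N$.
Its dual is the space of derivations of $F$, and the square of a derivation is a derivation.

\smallskip
\emph{Step 1: passing to differential forms.}
The ring homomorphism $\dlog\colon K_*F/2K_*F\to\Omega_F^*$, $\{a\}\mapsto da/a$, satisfies
\[
\alpha_1\cdots\alpha_r\,\beta\,\dlog\tau=\Theta,\qquad\text{where }\ 
\Theta=d\alpha_1\wedge\dots\wedge d\alpha_r\wedge\sum_I\alpha_It_I\,dt_I .
\]
This is clear for $r=0$, and follows by induction from \eqref{step}.
Indeed, modulo $d\alpha_1,\dots,d\alpha_{r-1}$ we have $dx\equiv dy\equiv 0$, and so
\[
\dlog\Big\{\frac{\beta}{\alpha_ry}\Big\}\equiv x\,\frac{d\alpha_r}{\alpha_r\beta},
\qquad
\dlog\{\beta\}\equiv\alpha_ry\,\frac{d\alpha_r}{\alpha_r\beta}.
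\]
Our assumption therefore gives $\Theta=\Theta_1+\dots+\Theta_s$ with $s<N$, where $\Theta_j=f_j\,de_{j1}\wedge\dots\wedge de_{jn}\neq 0$ and $f_j,e_{jl}\in F$.

\smallskip
\emph{Step 2: choosing derivations.}
Choose $z_1,\dots,z_N\in F$ whose differentials complete each of the tuples $(d\alpha_1,\dots,d\alpha_r)$ and $(de_{j1},\dots,de_{jr})$ to a basis of $\Omega_F^1$.
They can be chosen one at a time, because each must only avoid finitely many proper subspaces of $F$ over the infinite field $F^2$.
Let $H$ be the space of derivations that kill $z_1,\dots,z_N$.
It is closed under squaring, and has a basis $\partial_1,\dots,\partial_r$ with $\partial_i\alpha_l=\delta_{il}$.
For an $n$-form $\Psi$, abbreviate $\Psi(\partial_1,\dots,\partial_r,Y)$ to $\Psi(\partial,Y)$.
This vanishes for $Y\in H$.
Since $r+s<r+N$, there is a derivation $D\neq 0$ with
\[
D\alpha_i=0\quad(1\leq i\leq r),\qquad \Theta_j(\partial,D)=0\quad(1\leq j\leq s).
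\]

\smallskip
\emph{Step 3: squaring $D$.}
We claim that each $\Psi=\Theta_j$ satisfies
\begin{equation}\label{square}
\Psi(\partial,D^2)=\sum_{i=1}^r\Psi(\partial_1,\dots,\partial_{i-1},D,\partial_{i+1},\dots,\partial_r,[D,\partial_i]).
\end{equation}
The matrix $M=(\partial_ie_{jl})_{i,l\leq r}$ is invertible by the choice of $z_1,\dots,z_N$.
So there is $h=\sum h_i\partial_i\in H$ such that $X=D+h$ kills $e_{j1},\dots,e_{jr}$.
It kills $e_{jn}$ as well, because $0=\Psi(\partial,X)=f_j\det(M)\,Xe_{jn}$.
Hence $\Psi$ vanishes whenever one of its arguments is $X$ or $X^2$.
Now
\[
X^2=D^2+[D,h]+h^2\equiv D^2+\sum_ih_i[D,\partial_i]\pmod H,
\]
so the left side of \eqref{square} equals $\sum_ih_i\Psi(\partial,[D,\partial_i])$.
So does the right side, since the $i$th argument $D$ may be replaced by $h$, and then by $h_i\partial_i$.
This proves the claim.

By additivity, \eqref{square} holds for $\Psi=\Theta$.
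Its right side is then zero, because every argument of the $i$th term kills $\alpha_i$.
Thus $\Theta(\partial,D)=\Theta(\partial,D^2)=0$, that is,
\[
\sum_I\alpha_It_I\,Dt_I=0\qquad\text{and}\qquad\sum_I\alpha_It_I\,D^2t_I=0.
\]
Applying $D$ to the first equation and subtracting the second gives $\sum_I\alpha_I(Dt_I)^2=0$.
The $\alpha_I$ are linearly independent over $F^2$, so $Dt_I=0$ for all $I$.
Hence $D=0$, a contradiction.

\smallskip
\emph{Step 4: characteristic $0$.}
We pass to differential forms over a residue field, as in \cite{BlochKato}.
Extend the $2$-adic valuation of $\mathbb Q$ to $k$, and take its Gauss extension to $F$.
The value group is divisible.
The residue field $E$ is the rational function field in the same variables over an algebraically closed field of characteristic $2$.
Every $a\in F^\times$ can be written as $c^2u$ with $u$ a unit, and $\lambda(a)=d\bar u/\bar u$ defines a homomorphism $F^\times\to\Omega_E^1$.

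We have $\lambda(a)\wedge\lambda(1-a)=0$ for $a\neq 0,1$.
This is clear if $a$ and $1-a$ are units, and otherwise one of $a$, $1-a$, $(1-a)/a$ is a unit with residue $1$.
So $\lambda$ induces a homomorphism $K_nF/2K_nF\to\Omega^n_E$ that takes symbols to forms $f\,de_1\wedge\dots\wedge de_n$.
The entries of the symbols defining $\tau$ are units, and they reduce to the corresponding entries in characteristic $2$.
We thus obtain the decomposition of Step 1 over $E$, and Steps 2 and 3 show that it is impossible.
\end{proof}

\end{document}
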